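# Reflection ranks beyond ACA₀⁺, and the exact threshold for descending sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov and Walsh proved that the $\Pi^1_1$-reflection order is well-founded on $\Pi^1_1$-sound extensions of $\mathsf{ACA}_0$, and that for extensions of $\mathsf{ACA}_0^+$ the resulting rank is the proof-theoretic ordinal. We strengthen both theorems. We give a formula for the rank of every extension of $\mathsf{ACA}_0$ and determine all possible pairs of rank and ordinal. We show that $\Pi_3$-reflection with one free predicate suffices for well-foundedness, that descending sequences must grow fast, and that these bounds are sharp. This answers both questions posed by Pakhomov and Walsh. In particular, there is a low sequence of true theories each proving the 2-consistency of the next, which answers a question of Montalbán and Shavrukov.

## 1. Introduction

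We use the conventions of [PW]. A *theory* is a $\Sigma_1$ formula enumerating a set of axioms, identified with its Gödel number. Provability is $\Sigma_1$, and $\mathsf{ACA}_0$ is given by finitely many axioms.

For extensions $U,V$ of $\mathsf{ACA}_0$, write $V\prec U$ if $U\vdash\mathsf{RFN}_{\Pi^1_1}(V)$. The *reflection rank* of $T$ is $|T|=\sup\{|U|+1:U\prec T\}$, with value $\infty$ if $\prec$ is ill-founded below $T$. The proof-theoretic ordinal of $T$ is $|T|_{\mathsf{WO}}$.

Let $L$ be the language of elementary arithmetic $\mathsf{EA}$, and let $L_X$ add one unary predicate $X$. For a theory $V$ in either language, $\mathsf{RFN}_m(V)$ is uniform reflection for the $\Pi_m$ formulas of that language, where $m\ge1$. Over $\mathsf{EA}$ or $\mathsf{EA}(X)$ it is a single $\Pi_m$ sentence [PW, §2]. If $U\vdash\mathsf{RFN}_m(V)$, we write $V\prec_mU$ in $L$ and $V\prec^X_mU$ in $L_X$. An $L_X$-theory is *$\Pi_m$-sound in $A$* if its $\Pi_m$ theorems hold in $(\mathbb N,A)$.

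### Previous results

The main theorems of [PW] are the following.

1. The order $\prec$ is well-founded on $\Pi^1_1$-sound extensions of $\mathsf{ACA}_0$.
2. If such a theory $T$ extends $\mathsf{ACA}_0^+$, then $|T|=|T|_{\mathsf{WO}}$.

*Ranks.* Without $\mathsf{ACA}_0^+$, [PW] gives the inequality $\varepsilon_{|T|}\le|T|_{\mathsf{WO}}$. It is an equality for iterated reflection theories, but it can be strict. Walsh [W1] reproved (2) by cut elimination, showing that reflection iterated $1+\alpha$ times along a linear notation system is equivalent to $\mathsf{WO}(\varepsilon_\alpha)$. The exact results for all sound extensions in [PW, §5.4] and [W2] concern modified ranks and orders, in which true $\Sigma^1_1$ sentences may be used freely.

*Well-foundedness.* There are versions of (1) for $\Pi^1_1(\Pi^0_3)$-reflection over $\mathsf{RCA}_0$ [PW, Theorem 3.3] and for $\Pi^1_1$-reflection over $\Sigma^1_1$-definable extensions of $\Sigma^1_1\text{-}\mathsf{AC}_0$ [W3]. Question 4.6 of [PW] asks for which $m$ the order $\prec_m^X$ is well-founded on $\Pi_m$-sound extensions of $\mathsf{I\Sigma}_1(X)$, when no closure under substitution for $X$ is assumed.

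In $L$, there are computable $\prec_m$-descending sequences of $\Pi_m$-sound theories for $m=2$ but not for $m=3$ [PW, Theorems 3.8 and 3.4]. Question 3.10 of [PW] asks what happens for $0^{(n)}$-computable sequences. Montalbán and Shavrukov asked in particular about $m=3$, $n=1$.

Łełyk and Walsh [ŁW] construct descending sequences in which each theory refers to the next through a formula defining the sequence. In the literal version of the question, each theory proves reflection for the code of the next. For that version and $m\geq3$, they obtain a negative result under an extra hypothesis, that the sequence is "pointwise provably inhabited".

### New results

For a strict partial order $Q$, let $M(Q)$ be the set of finite multisets over $Q$ with the Dershowitz–Manna order [DM]. Thus $a<b$ if $a$ results from $b$ by removing one or more elements and adding finitely many elements, each below some removed one. The embedding $p\mapsto[p]$ induces a chain $P\subseteq M(P)\subseteq M(M(P))\subseteq\cdots$. Let $\varepsilon(P)$ be its union. If $P$ is a well-order of type $\alpha$, this is the usual notation system for $\varepsilon_\alpha$.

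A *presented order* is a $\Delta_0$-defined relation on a $\Delta_0$-defined set that $\mathsf{EA}$ proves to be a strict partial order. Put
$$\operatorname{rk}(p)=\sup\{\operatorname{rk}(q)+1:q<p\},\qquad \operatorname{ht}(P)=\sup\{\operatorname{rk}(p)+1:p\in P\},$$
again allowing the value $\infty$. We write $\mathsf{WF}$ for well-foundedness.

**Theorem A.** For every theory $T\supseteq\mathsf{ACA}_0$,
$$|T|=\sup\{\operatorname{ht}(P)+1:\ P\text{ is a presented order and }T\vdash\mathsf{WF}(\varepsilon(P))\}.$$

This contains (2); see the end of §2. The next theorem shows that the ordinal gives no information about the rank beyond the known inequality, and that Theorem A fails if only linear orders are allowed.

**Theorem B.**

(a) The pairs $(|T|,|T|_{\mathsf{WO}})$ of $\Pi^1_1$-sound extensions of $\mathsf{ACA}_0$ are exactly the pairs $(\alpha,\varepsilon_\beta)$ with $\alpha\le\beta<\omega_1^{CK}$. Each is realized by a true theory.

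(b) For each $\gamma<\omega_1^{CK}$ there is a true, finitely axiomatized $T\supseteq\mathsf{ACA}_0$ with $|T|>\gamma$ such that every *linear* presented order $P$ with $T\vdash\mathsf{WF}(\varepsilon(P))$ has height at most $\omega^2$.

Our strengthening of (1) is the following.

**Theorem C.** Let $n\ge0$ and $A\subseteq\mathbb N$. Let $(T_i)_{i\in\mathbb N}$ be a $\prec^X_{n+3}$-descending sequence of extensions of $\mathsf{EA}(X)$, with $T_0$ $\Pi_{n+3}$-sound in $A$. Then there is no $A^{(n)}$-computable $h$ such that the code of $T_i$ is at most $h(i)$ for all $i$. The same holds in $L$, with $A=\varnothing$.

Consequently, for $m\ge3$, the order $\prec_m^X$ is well-founded on the extensions of $\mathsf{EA}(X)$ that are $\Pi_m$-sound in Kleene's $\mathcal O$.

Call $g$ *low over* $Y$ if $(g\oplus Y)'\le_TY'$.

**Theorem D.** Let $n\ge0$.

(a) For every true $L$-theory $B\supseteq\mathsf{EA}$ there is a sequence $(\varphi_i)$ of true $\Pi_{n+3}$ sentences, low over $0^{(n)}$, such that $B+\varphi_i\vdash\mathsf{RFN}_{n+3}(B+\varphi_{i+1})$ for all $i$.

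(b) There is a computable $\prec_2^X$-descending sequence of extensions of $\mathsf{I\Sigma}_1(X)$ that are true in every $(\mathbb N,A)$.

(c) There is a $\prec$-descending sequence of $\Pi^0_{n+3}$-sound extensions of $\mathsf{ACA}_0$ that is low over $0^{(n)}$.

**Corollary** (answers to Questions 3.10 and 4.6 of [PW]). Let $m\ge1$.

- A $0^{(n)}$-computable $\prec_m$-descending sequence of $\Pi_m$-sound extensions of $\mathsf{EA}$ exists if and only if $m\le n+2$. For $\Sigma_m$-reflection and $\Sigma_m$-soundness, the condition is $m\le n+1$.
- The order $\prec_m^X$ is well-founded on the extensions of $\mathsf{I\Sigma}_1(X)$ that are $\Pi_m$-sound in every $A$ if and only if $m\ge3$.

*Proof.* Apply Theorems C and D. In the first item, the case $m\le2$ is [PW, Theorem 3.8], and uniform $\Sigma_m$-reflection is equivalent to uniform $\Pi_{m+1}$-reflection. ∎

## 2. The rank formula

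### The order ε(P)

We have $M(\varepsilon(P))=\varepsilon(P)$. Write $\varepsilon_p$ for $p\in P$ viewed in $\varepsilon(P)$. The elements of $\varepsilon(P)$ are then terms built from the $\varepsilon_p$ by forming finite multisets, with $[\varepsilon_p]$ identified with $\varepsilon_p$. Write $\omega^t=[t]$, write $\#$ for multiset union and $0$ for the empty multiset, and identify $k\in\mathbb N$ with the multiset of $k$ zeros. Put
$$\mathsf{Prog}(F):=\forall s\,(\forall u{<}s\,F(u)\to F(s)),\qquad \mathsf{TI}(t,F):=\mathsf{Prog}(F)\to\forall u{<}t\,F(u),$$
where $<$ is the order of $\varepsilon(P)$. The $\Pi^1_1$ formula $\mathsf{Acc}(t):=\forall X\,\mathsf{TI}(t,X)$ says that $\varepsilon(P)$ is well-founded below $t$.

$\mathsf{ACA}_0$ proves the following.

- **(E1)** The operation $\#$ is strictly increasing in each argument, and $t<t\#1$. Also, $[s_1,\dots,s_k]<\omega^t$ if and only if all $s_i<t$.
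- **(E2)** We have $s<\varepsilon_p$ if and only if $q<p$ for every $\varepsilon_q$ occurring in $s$.
- **(E3)** A strictly increasing map $P\to Q$ induces a strictly increasing map $\varepsilon(P)\to\varepsilon(Q)$.
- **(E4)** If $\mathsf{Acc}(s_i)$ for all $i$, then $\mathsf{Acc}([s_1,\dots,s_k])$.

Facts (E1) and (E3) follow directly from the definition of $M$. Fact (E2) follows from (E1) by induction on $s$, since $\varepsilon_p=\omega^{\varepsilon_p}$.

Fact (E4) is the argument of [DM]. Given an infinite descending sequence starting at $[s_1,\dots,s_k]$, grow a forest with roots $s_1,\dots,s_k$. At each step, attach each added element to a removed element above it, and give each removed element a dummy child. The forest is infinite and finitely branching. König's lemma, available in $\mathsf{ACA}_0$, gives an infinite descending sequence from some $s_i$.

Let $P^\top$ be $P$ with a new greatest element $\top$. By (E2), $\mathsf{Acc}(\varepsilon_\top)$ is equivalent to $\mathsf{WF}(\varepsilon(P))$. If $P$ is well-founded, then so is $\varepsilon(P)$, by (E2), (E4) and external induction on $P^\top$.

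### From reflection to well-foundedness

For $U\supseteq\mathsf{ACA}_0$, let $P_U$ consist of the nonempty sequences $\langle(U_1,w_1),\dots,(U_k,w_k)\rangle$ such that, with $U_0=U$, each $w_i$ consists of a $U_i$-proof of $\mathsf{ACA}_0$ and a $U_{i-1}$-proof of $\mathsf{RFN}_{\Pi^1_1}(U_i)$. Put $q<p$ if $q$ properly extends $p$. This is a presented order, uniformly in $U$.

Take $\top$ to be the empty sequence. Let $U_p$ be the last theory of $p$, with $U_\top=U$. Then $\operatorname{rk}(p)=|U_p|$, so
$$\operatorname{ht}(P_U)=|U|.$$

**Lemma 1.** $\mathsf{ACA}_0\vdash\mathsf{RFN}_{\Pi^1_1}(U)\to\mathsf{WF}(\varepsilon(P_U))$.

*Proof.* We use Schmerl's reflexive induction. Let $\Theta$ be the sentence
$$\forall p\in P_U^\top\,\big(\mathsf{RFN}_{\Pi^1_1}(U_p)\to\mathsf{Acc}(\varepsilon_p)\big).$$
By Löb's theorem, it suffices to prove $\Theta$ in $\mathsf{ACA}_0$ assuming that $\mathsf{ACA}_0$ proves $\Theta$.

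First, $q<p$ implies $U_p\vdash\mathsf{RFN}_{\Pi^1_1}(U_q)$. This follows by induction on the length of $q$, using $\Sigma_1$-completeness and the fact that reflection sentences are themselves $\Pi^1_1$. By the assumption, $q<p$ therefore implies $U_p\vdash\mathsf{Acc}(\varepsilon_q)$.

Now suppose $\mathsf{RFN}_{\Pi^1_1}(U_p)$, and let $s<\varepsilon_p$. By (E2), $U_p\vdash\mathsf{Acc}(\varepsilon_q)$ for each $\varepsilon_q$ in $s$. By (E4) and induction on subterms, $U_p\vdash\mathsf{Acc}(s)$. Reflection gives $\mathsf{Acc}(s)$. Since $s<\varepsilon_p$ was arbitrary, $\mathsf{Acc}(\varepsilon_p)$ holds. ∎

### From well-foundedness to reflection

For a presented order $P$ and $p\in P$, let $V_p=\mathsf{ACA}_0+\{\mathsf{Acc}(\varepsilon_q):q<p\}$.

**Lemma 2.** $\mathsf{ACA}_0\vdash\forall p\in P\,\big(\mathsf{Acc}(\varepsilon_p)\to\mathsf{RFN}_{\Pi^1_1}(V_p)\big)$.

The proof is cut elimination in the style of Buchholz [B]; compare [W1]. We give the details because our labels are only partially ordered.

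*Proof.* Fix an arithmetical $\psi$ such that $\forall X\,\psi(X,x)$ is the $\Pi^1_1$ truth predicate. Work in $\mathsf{ACA}_0$. Assume $\mathsf{Acc}(\varepsilon_p)$ and $V_p\vdash\forall X\,\psi(X,c)$, and fix a set $A$. We must show $\psi(A,c)$.

Use $L_X$-sentences in negation normal form, identifying closed terms of equal value. Regard each sentence as a conjunction $\bigwedge_{i\in I}C_i$ or a disjunction $\bigvee_{i\in I}C_i$, where $I$ is $\mathbb N$, $\{0,1\}$ or $\varnothing$. A literal is an empty conjunction if it is true in $(\mathbb N,A)$, and an empty disjunction otherwise. Literals have depth $0$.

A finite set $\Gamma$ of sentences may be inferred by the following rules. Each premise may be replaced by a subset.

| Rule | Condition | Premises |
|---|---|---|
| $\bigwedge_C$ | $C=\bigwedge_{i\in I}C_i\in\Gamma$ | $\Gamma,C_i$ for every $i\in I$ |
| $\bigvee_{C,k}$ | $C=\bigvee_{i\in I}C_i\in\Gamma$ and $k\in I$ | $\Gamma,C_k$ |
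| $\mathrm{Cut}_C$ | none | $\Gamma,C$ and $\Gamma,\neg C$ |
| $\mathrm{Rep}$ | none | $\Gamma$ |

A *system* is a set of nodes with functions assigning to each node $d$ a sequent $\Gamma(d)$, a rule, premise nodes $d[i]$, a label $o(d)<\varepsilon_p$ and a degree $\deg d\in\mathbb N$. We require that:

- the rule is correctly applied;
- $o(d[i])<o(d)$ and $\deg d[i]\le\deg d$;
- if the rule is $\mathrm{Cut}_C$, then $C$ has depth less than $\deg d$.

*Step 1: some system has a node with sequent $\{\psi(X,c)\}$.*

We use [PW, Lemma 4.10], which is provable in $\mathsf{ACA}_0$. It says that if $\varphi,\chi$ are arithmetical and $\mathsf{ACA}_0+\forall X\varphi\vdash\forall X\chi$, then $\chi$ follows from $\mathsf{PA}(X)$ and the results of substituting $L_X$-formulas for $X$ in $\varphi$.

Hence pure logic has a finite sequent derivation of $\neg B_1,\dots,\neg B_l,\psi(X,c)$. Here each $B_j$ is one of finitely many basic arithmetic and equality axioms, or the universal closure of an induction axiom, or the universal closure of some $\mathsf{TI}(\varepsilon_q,F)$ with $q<p$. The closed instances of this derivation give a system with labels in $\mathbb N$ and bounded degree. We now derive each $B_j$ without cuts.

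Each sequent $F,\neg F$ has the usual derivation, of finite height bounded in terms of the depth of $F$. The basic axioms and the true instances of $\neg(u<s)$ also have derivations of bounded finite height. For these we use that truth for instances of subformulas of finitely many fixed formulas is a set.

For induction, the sequents $\neg F(0),\neg\forall x(F(x)\to F(x+1)),F(k)$ have derivations of finite height, uniformly in $k$. So an induction axiom receives a label $\omega^1\#k'$ with $k'\in\mathbb N$.

For $\mathsf{TI}(\varepsilon_q,F)$, put $h(s)=\omega^{s\#1}$. For each $s\le\varepsilon_q$ and each number $u$, take the following nodes.

| Sequent | Label |
|---|---|
| $\neg\mathsf{Prog}(F),\ \neg(u<s)\lor F(u)$ | $h(s)$ |
| $\neg\mathsf{Prog}(F),\ \forall u{<}s\,F(u)$ | $h(s)\#1$ |
| $\neg\mathsf{Prog}(F),\ F(s),\ (\forall u{<}s\,F(u))\land\neg F(s)$ | $h(s)\#2$ |
| $\neg\mathsf{Prog}(F),\ F(s)$ | $h(s)\#3$ |

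The first row follows from the last row for $u$ if $u<s$, and from $\neg(u<s)$ otherwise. The label decreases because, by (E1), $h(s)$ exceeds every natural number and every $h(u)\#3$ with $u<s$. Each other row follows from the preceding row, the third also using $F(s),\neg F(s)$.

The second row for $s=\varepsilon_q$ yields the universal closure of $\mathsf{TI}(\varepsilon_q,F)$ in finitely many further steps. All labels are below $\varepsilon_p$ by (E2).

Finally, cut out $B_1,\dots,B_l$, labelling each new node $d$ by $o(d[0])\#o(d[1])\#1$. All nodes are described by finite data, and the system exists by arithmetical comprehension.

*Step 2: cut elimination.*

Close the set of nodes under formal expressions $R_C(d,d')$, for $C$ a conjunction, and $E(d)$. Their sequents, labels and degrees are as follows.

| Node | Sequent | Label | Degree |
|---|---|---|---|
| $R_C(d,d')$ | $(\Gamma(d)\setminus\{C\})\cup(\Gamma(d')\setminus\{\neg C\})$ | $o(d)\#o(d')$ | $\max(\deg d,\deg d',\operatorname{depth}C)$ |
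| $E(d)$ | $\Gamma(d)$ | $\omega^{o(d)}$ | $\max(\deg d-1,0)$ |

Rules and premises are defined by recursion on expressions. For $R_C(d,d')$, use the first applicable case.

1. If the rule of $d$ is not $\bigwedge_C$, use the rule of $d$, with premises $R_C(d[i],d')$.
2. If the rule of $d'$ is not of the form $\bigvee_{\neg C,k}$, use the rule of $d'$, with premises $R_C(d,d'[i])$.
3. If the rule of $d'$ is $\bigvee_{\neg C,k}$, use $\mathrm{Cut}_{C_k}$, with premises $R_C(d[k],d')$ and $R_C(d,d'[0])$.

For $E(d)$ there are two cases.

4. If the rule of $d$ is not a cut, use that rule, with premises $E(d[i])$.
5. If it is $\mathrm{Cut}_C$, we may assume by symmetry that $C$ is a conjunction and that $d[0]$ is the premise for $C$. Use $\mathrm{Rep}$, with premise $R_C(E(d[0]),E(d[1]))$.

These functions are primitive recursive in the original system. Arithmetical induction on expressions shows that they again form a system. The sequent conditions can be read off from the table. Labels decrease by (E1) and stay below $\varepsilon_p$ by (E2). For the degree conditions, case 3 uses $\operatorname{depth}C_k<\operatorname{depth}C$, and case 5 uses $\operatorname{depth}C\le\deg d-1$.

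*Step 3: soundness.*

Applying $E$ finitely often to the node from Step 1 gives a node of degree $0$ with sequent $\{\psi(X,c)\}$. Call a node *bad* if it has degree $0$ and its sequent consists of instances of subformulas of $\psi$ that are false in $(\mathbb N,A)$. Since $\psi$ is fixed, the bad nodes form a set. By inspection of the rules, every bad node has a bad premise.

If $\psi(A,c)$ were false, repeatedly choosing the least bad premise would give an infinite descending sequence of labels below $\varepsilon_p$. This contradicts $\mathsf{Acc}(\varepsilon_p)$. ∎

**Proof of Theorem A.** If $U\prec T$, then $T\vdash\mathsf{WF}(\varepsilon(P_U))$ by Lemma 1, and $\operatorname{ht}(P_U)=|U|$. This proves $\le$.

Conversely, suppose $T\vdash\mathsf{WF}(\varepsilon(P))$. Lemma 2, applied to $P^\top$, gives $V_\top\prec T$, and $V_q\prec V_p$ whenever $q<p$. Hence $|V_p|\ge\operatorname{rk}(p)$ for all $p$, and $|T|\ge|V_\top|+1\ge\operatorname{ht}(P)+1$. ∎

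To recover (2), note that if $T\vdash\mathsf{WF}(\varepsilon(P))$, then $T$ proves that the Kleene–Brouwer order on the finite descending sequences of $P$ is well-founded. That order has type at least $\operatorname{ht}(P)+1$, so $|T|\le|T|_{\mathsf{WO}}$. By Theorem A, equality holds whenever $T$ is closed under the rule "from $\mathsf{WF}(K)$ infer $\mathsf{WF}(\varepsilon(K))$" for linear $K$. Every extension of $\mathsf{ACA}_0^+$ is closed under this rule [MM].

## 3. Proof of Theorem B

We use three known facts. Here $T\supseteq\mathsf{ACA}_0$ is $\Pi^1_1$-sound.

- **(F1)** $|T|_{\mathsf{WO}}=\varepsilon_\beta$ for some $\beta$ with $|T|\le\beta<\omega_1^{CK}$. This is [PW, Theorem 5.20] together with $\Sigma^1_1$-bounding.
- **(F2)** Adding a true $\Sigma^1_1$ sentence to $T$ does not change $|T|_{\mathsf{WO}}$. This is due to Kreisel; see [PW, §5.3].
- **(F3)** If $K$ is a presented well-order of type $\delta$, then $\mathsf{ACA}_0+\mathsf{WF}(\varepsilon(K))$ has ordinal $\varepsilon_{\delta+1}$.

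In (F3), the upper bound follows from [PW, Theorem 5.11] and its proof, since reflection iterated along $K+1$ proves $\mathsf{WF}(\varepsilon(K))$. The lower bound holds because $\mathsf{ACA}_0$ proves that successor and $\omega$-exponentiation preserve well-ordering.

Together these facts give:

> **(∗)** Let $K$ be a presented well-order of type $\delta$ and $\chi$ a true $\Sigma^1_1$ sentence. If $\mathsf{ACA}_0+\mathsf{WF}(\varepsilon(K))+\chi$ proves every axiom of $T$, then $|T|\le\delta+1$.

### Part (a)

The condition is necessary by (F1). Given $\alpha\le\beta<\omega_1^{CK}$, take a presented well-order $K'$ of type $\beta$, with initial segment $K$ of type $\alpha$. Let
$$W_K=\mathsf{ACA}_0+\{\mathsf{Acc}(\varepsilon_a):a\in K\},$$
and define $W_{K'}$ likewise. By (E2), $\mathsf{Acc}(\varepsilon_a)$ is equivalent to $\mathsf{WF}(\varepsilon(K'_{<a}))$. So $|W_K|\ge\alpha$ by Theorem A, and $|W_{K'}|_{\mathsf{WO}}=\varepsilon_\beta$ by (F3) and compactness.

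For a $\Sigma^1_1$ sentence $\sigma$, put
$$\Delta=\{\sigma\to\mathsf{Acc}(\varepsilon_b):b\in K'\},\qquad T=W_K+\Delta.$$
Then $T$ is true and $|T|\ge\alpha$. Also $T+\sigma$ is equivalent to $W_{K'}+\sigma$. If $\sigma$ is true, (F2) therefore gives $|T|_{\mathsf{WO}}=\varepsilon_\beta$. It remains to find a true $\sigma$ for which $|T|\le\alpha$.

If $\alpha=0$, take $\sigma=\mathsf{Con}(\mathsf{ACA}_0)$; compare [PW, Remark 5.15]. Then $T$ is contained in the consistent theory $\mathsf{ACA}_0+\neg\sigma$. So $T\nvdash\mathsf{Con}(\mathsf{ACA}_0)$, and $|T|=0$.

Let $\alpha>0$. For $a\in K$ put $T_a=\mathsf{ACA}_0+\mathsf{Acc}(\varepsilon_a)+\Delta$. By the diagonal lemma, choose $\sigma\in\Sigma^1_1$ equivalent in $\mathsf{ACA}_0$ to:

> There is a function $H$ such that, for all $a\in K$ and all $U\prec T_a$, the map $H(a,U,\cdot)$ is strictly increasing from $P_U$ into $K_{<a}$.

Thus $\sigma$ is true if and only if $|U|\le\operatorname{rk}(a)$ whenever $a\in K$ and $U\prec T_a$. Every $U\prec T$ satisfies $U\prec T_a$ for some $a\in K$. So the truth of $\sigma$ will give $|T|\le\alpha$.

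Suppose $\sigma$ is false. Choose $a\in K$, $U\prec T_a$ and $p\in P_U$ with $\operatorname{rk}(p)\ge\operatorname{rk}(a)$. Let $\chi$ be the $\Sigma^1_1$ sentence:

> There is $Z\subseteq K\times P_U$ containing $(a,p)$ such that, whenever $(b,q)\in Z$ and $c<b$, there is $q'<q$ with $(c,q')\in Z$.

It is true, as witnessed by $Z=\{(b,q):\operatorname{rk}(b)\le\operatorname{rk}(q)\}$.

We claim that $\mathsf{ACA}_0+\mathsf{Acc}(\varepsilon_a)+\chi$ refutes $\sigma$. This theory proves the true $\Sigma_1$ statement $U\prec T_a$. So in it, $\sigma$ gives a strictly increasing $h:P_U\to K_{<a}$. Transfinite induction on $b\le a$ shows that $(b,q)\in Z$ implies $h(q)\ge b$. Indeed, if $c=h(q)<b$, take $q'<q$ with $(c,q')\in Z$; then $c\le h(q')<h(q)=c$. Applied to $(a,p)$, this contradicts $h(p)<a$.

Hence this theory proves all of $T_a$, and (∗) gives $|T_a|\le\operatorname{rk}(a)+1$. But $|T_a|>|U|>\operatorname{rk}(a)$, a contradiction. So $\sigma$ is true. ∎

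### Part (b)

**Lemma 3.** For each $\Pi_{2j}$ formula $\theta(\vec x)$ there are presented orders $S_\theta(\vec x)$, uniform in $\vec x$, with two properties:

- if $\theta(\vec x)$ is true, then $S_\theta(\vec x)$ is ill-founded;
- $\mathsf{ACA}_0$ proves that if $\theta(\vec x)$ is false, then a uniformly arithmetically defined map $S_\theta(\vec x)\to\omega\cdot j$ is strictly increasing.

*Proof.* For $j=0$, take $(\mathbb N,>)$ if $\theta(\vec x)$ holds, and the empty order otherwise.

Let $\theta=\forall y\exists z\,\eta$ with $\eta\in\Pi_{2j}$. The elements of $S_\theta(\vec x)$ are the finite sequences $\langle(z_y,s_y):y<l\rangle$ with $s_y\in S_\eta(\vec x,y,z_y)$. A sequence $\langle(z'_y,s'_y):y<l'\rangle$ is below this one if $l'>l$ and, for all $y<l$, we have $z'_y=z_y$ and $s'_y<s_y$.

If $\theta$ is true, choose for each $y$ a witness $z_y$ and a descending sequence $(s_y^l)_l$ in $S_\eta(\vec x,y,z_y)$. The sequences $\langle(z_y,s_y^l):y<l\rangle$ then descend as $l$ grows.

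If $\theta$ is false, let $y$ be the least counterexample. Send a sequence of length $l\le y$ to $\omega\cdot j+(y-l)$. Send a longer sequence to the image of $s_y$ under the map for $S_\eta(\vec x,y,z_y)$. This map is strictly increasing into $\omega\cdot(j+1)$. ∎

Being a well-order of type at most $\omega^2$ is an arithmetical property of a linear order. Indeed, group together the elements that are finitely far apart. The property says that every class has a least element and has only finitely many classes below it.

So there is an arithmetical formula $\theta(x)$ saying: every linear presented order $P$ for which the theory $x$ proves $\mathsf{WF}(\varepsilon(P))$ is a well-order of type at most $\omega^2$.

Let $K$ be a presented well-order of type $\gamma$. Order $Q_x=S_\theta(x)\times K$ by strict decrease in both coordinates. Then $Q_x$ is well-founded, and it has height $\gamma$ if $\theta(x)$ is true. By the recursion theorem, choose a theory $x$ whose axioms are
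$$T=\mathsf{ACA}_0+\mathsf{WF}(\varepsilon(\omega^2))+\mathsf{WF}(\varepsilon(Q_x)).$$
This theory is true.

Suppose $\theta(x)$ is false. By Lemma 3 and (E3), $T$ is contained in $\mathsf{ACA}_0+\mathsf{WF}(\varepsilon(\omega^2))+\neg\theta(x)$. So $|T|\le\omega^2+1$ by (∗). Theorem A then shows that $\theta(x)$ is true, a contradiction.

Therefore $\theta(x)$ is true and $\operatorname{ht}(Q_x)=\gamma$. By Theorem A, $|T|>\gamma$. ∎

## 4. Proof of Theorem C

As in [PW], whose method goes back to H. Friedman, we produce a true theory that proves its own consistency. The additional point is to work with a finite set of candidates for the next theory, since the sequence itself need not be definable. We treat $L_X$; for $L$, delete $X$ throughout.

Put $m=n+3$, and let $\iota$ be a single sentence axiomatizing $\mathsf{I\Sigma}_1(X)$. Every $T_i$ proves $\iota$ by the usual argument. For $\varphi\in\Sigma_1$, one applies reflection to the $\Sigma_2$ formula
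$$\varphi(0)\land\forall x(\varphi(x)\to\varphi(x+1))\to\varphi(k),$$
whose numerical instances are, verifiably in $\mathsf{EA}$, provable in $T_{i+1}$.

Write $c\lhd e$ for the $\Sigma_1$ statement that the theory $e$ proves $\iota\land\mathsf{RFN}_m(c)$. Then $T_{i+1}\lhd T_i$ for all $i$.

Suppose $h\le_TA^{(n)}$ bounds the codes. Let $G(i,b)$ be a $\Sigma_{n+1}$ formula defining the graph of $h$ in $(\mathbb N,A)$. Let $\pi$ be the $\Pi_{n+2}$ sentence $\forall i\,\exists!b\,G(i,b)$.

Let $C(i,e,k)$ say that there are sequences $e=c_0,c_1,\dots,c_k$ and $b_1,\dots,b_k$ such that, for $1\le j\le k$,
$$c_j\lhd c_{j-1},\qquad G(i+j,b_j),\qquad c_j\le b_j.$$
We require that witnesses for the leading existential quantifiers of $\lhd$ and $G$ also be given as sequences. Then $C$ is $\Sigma_{n+1}$ without any use of collection, and $\iota$ proves that $C$ is preserved when $k$ decreases.

For $F$ a code of a finite set, put
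$$Q(i,F):=\forall k\,\exists c\in F\ C(i,c,k),\qquad D:=\exists i\,\exists e\,\big(\mathsf{RFN}_m(e)\land\forall k\,C(i,e,k)\big).$$
The formula $Q$ is $\Pi_{n+2}$. Clearly $\iota\vdash\neg Q(i,\varnothing)$. By monotonicity in $k$, $\iota$ also proves $Q(i,F\cup\{c\})\to Q(i,F)\lor\forall k\,C(i,c,k)$. Hence
$$\iota\vdash\mathsf{RFN}_m(c)\land Q(i,F\cup\{c\})\to Q(i,F)\lor D.\tag{$\dagger$}$$

The theory $S=\iota+\pi+D$ holds in $(\mathbb N,A)$, with $i=0$ and $e=T_0$. We show that $S\vdash\mathsf{Con}(S)$, contradicting Gödel's second incompleteness theorem.

Reason in $S$. Take $i,e$ witnessing $D$, and let $b$ be the unique number with $G(i+1,b)$. By $\Sigma_1$ induction, the set $F=\{c\le b:c\lhd e\}$ has a code. Dropping the first entry of a sequence witnessing $C(i,e,k+1)$ shows that $C(i+1,c,k)$ for some $c\in F$. So $Q(i+1,F)$ holds. In particular $F\ne\varnothing$, and therefore $e$ proves $\iota$.

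Both $\pi$ and $Q(i+1,F)$ are true instances of fixed $\Pi_{m-1}$ formulas. By $\mathsf{RFN}_m(e)$, the theory
$$e+\pi+Q(i+1,F)$$
is consistent, where $i+1$ and $F$ occur as numerals.

Now $e$ proves $\mathsf{RFN}_m(c)$ for each $c\in F$. By $(\dagger)$ and $\Sigma_1$ induction on $j\le b+1$, the theory $e$ proves $Q(i+1,F\cap[0,j))\to D$. Taking $j=b+1$, we see that the displayed consistent theory contains $S$. Thus $\mathsf{Con}(S)$ holds, which completes the proof of the first assertion.

For the second, suppose there is an infinite $\prec^X_m$-descending sequence starting at $T_0$. It is $\lhd$-descending. Since $\lhd$ is c.e., Kleene's basis theorem gives an $\mathcal O$-computable $\lhd$-descending sequence starting at $T_0$. By the first assertion, $T_0$ is not $\Pi_m$-sound in $\mathcal O$. ∎

To recover (1), associate with $U\supseteq\mathsf{ACA}_0$ the $L_X$-theory $U^X=\{\varphi:U\vdash\forall X\varphi\}$. Then $V\prec U$ implies $V^X\prec_3^XU^X$. If $U$ is $\Pi^1_1$-sound, then $U^X$ is true in $(\mathbb N,\mathcal O)$.

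## 5. Proof of Theorem D

The idea is to iterate reflection along a tree whose paths certify the soundness of that same iteration. This is an effective form of the overspill argument of Feferman and Spector [FS]. For other self-referential descending sequences, see Visser's construction and its extensions in [ŁW, §3].

Let $<_e$ be the $e$-th c.e. binary relation.

**Lemma 4.** Let $Z\subseteq\mathbb N$ contain every $e$ for which $<_e$ is well-founded.

(i) If $Z$ is $\Pi^0_2$, then for some $e\in Z$ there is a computable infinite $<_e$-descending sequence starting at $0$.

(ii) If $Z$ is $\Pi^0_{n+3}$, then for some $e\in Z$ there is an infinite $<_e$-descending sequence starting at $0$ that is low over $0^{(n)}$.

*Proof.* Suppose we have uniformly $\Pi^0_2$ classes $\mathcal C_e\subseteq\mathbb N^{\mathbb N}$ with $\mathcal C_e=\varnothing$ for $e\notin Z$. Write
$$\mathcal C_e=\{g:\forall j\,\exists t\ R(e,j,g{\restriction}t)\}$$
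with $R$ computable. The pairs $(g,w)$ such that $\forall j\,R(e,j,g{\restriction}w(j))$ are the paths through a tree $S_e$, computable uniformly in $e$. Every member of $\mathcal C_e$ computes a path, and there is no path if $\mathcal C_e$ is empty.

Code the root by $0$. By the recursion theorem, choose $e$ such that $b<_ea$ holds exactly when $b$ is a child of $a$ in $S_e$. If $e\notin Z$, then $<_e$ is well-founded, so $e\in Z$. Hence $e\in Z$, and every member of $\mathcal C_e$ computes an infinite $<_e$-descending sequence starting at $0$.

For (i), let $\mathcal C_e=\mathbb N^{\mathbb N}$ if $e\in Z$, and $\mathcal C_e=\varnothing$ otherwise.

For (ii), we arrange by finite injury that $\mathcal C_e$ has a member low over $Y=0^{(n)}$ whenever $e\in Z$. Since $Z$ is $\Pi^0_3$ in $Y$, there are uniformly $Y$-c.e. sets $W_{e,x}$ such that $e\in Z$ if and only if all $W_{e,x}$ are finite.

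Fix $e$. Put $x_s=x$ if $s=\langle x,t\rangle$ and a new element enters $W_{e,x}$ at step $t$, and put $x_s=s$ otherwise. Then $e\in Z$ if and only if every number occurs only finitely often in $(x_s)$.

Define functions $f_s:\mathbb N\to\mathbb N$, starting with $f_0=0$. At stage $s$, consider the computations $\Phi_y^{Y\oplus f_s}(y)$ with $y<x_s$ that halt within $s$ steps. Let $r_s$ be the least number $\ge x_s$ exceeding every argument of $f_s$ that they query. Put $f_{s+1}(r_s)=s+1$ and leave all other values unchanged.

Each $f_s(j)$ is nondecreasing in $s$. A computation with index $y$ that halts at stage $s$ is preserved at that stage if $x_s>y$.

*Suppose $e\in Z$.* Then $x_s\to\infty$, so $r_s\to\infty$ and the pointwise limit $f=\lim_sf_s$ exists. For each $y$, any computation with index $y$ that halts at a sufficiently late stage is preserved forever. Conversely, if $\Phi_y^{Y\oplus f}(y)$ halts, then it halts at all sufficiently late stages. Thus $(Y\oplus f)'$ is limit computable in $Y$, and $f$ is low over $Y$.

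*Suppose $e\notin Z$.* Let $x$ be the least number occurring infinitely often. Eventually $x_s\ge x$, so the computations with indices below $x$ stabilize. Then $r_s$ has the same value $r$ at all sufficiently late stages with $x_s=x$. Hence $f_s(r)\to\infty$, and the limit does not exist.

The construction makes sense for any oracle $Y$. Put
$$\mathcal C_e=\big\{Y\oplus f:\ Y=0^{(n)}\ \land\ \forall j\,\forall s\,(f_s(j)\le f(j))\ \land\ \forall j\,\exists s\,(f_s(j)=f(j))\big\}.$$
Since $0^{(n)}$ is a $\Pi^0_2$ singleton, these classes are uniformly $\Pi^0_2$. By the two cases above, they are as required. ∎

**Proof of Theorem D.** Choose a base theory $B$ and a reflection principle $\mathsf{RFN}$ from the table below. By the diagonal lemma, take a formula $\rho$ such that
$$B\vdash\rho(e,a)\leftrightarrow\forall b\,\big(b<_ea\to\mathsf{RFN}(B_{e,b})\big),\qquad\text{where }B_{e,b}=B+\rho(\bar e,\bar b).$$
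We may take $\rho$ to be $\Pi_{n+3}$ in (a) and $\Pi_2$ in (b). The last column defines when $B_{e,a}$ is *good*.

| Case | $B$ | $\mathsf{RFN}$ | $B_{e,a}$ is good if it is |
|---|---|---|---|
| (a) | the given theory | $\mathsf{RFN}_{n+3}$ in $L$ | true |
| (b) | $\mathsf{I\Sigma}_1(X)$ | $\mathsf{RFN}_2$ in $L_X$ | true in every $(\mathbb N,A)$ |
| (c) | $\mathsf{ACA}_0$ | $\mathsf{RFN}_{\Pi^1_1}$ | $\Pi^0_{n+3}$-sound |

Let $Z=\{e:B_{e,0}\text{ is good}\}$. We check four facts.

*If $b<_ea$, then $B_{e,a}\vdash\mathsf{RFN}(B_{e,b})$.* This follows from $\Sigma_1$-completeness.

*If $b<_ea$ and $B_{e,a}$ is good, then $B_{e,b}$ is good.* In (a) and (b), the valid principle $\mathsf{RFN}(B_{e,b})$ applies to the axiom $\rho(\bar e,\bar b)$. In (c), $B_{e,a}$ proves that $B_{e,b}$ is $\Pi^0_{n+3}$-sound. This statement is $\Pi^0_{n+3}$, so it is true.

*If $<_e$ is well-founded, then $e\in Z$.* Reflection for a true theory is true. So, by induction along $<_e$, every $\rho(\bar e,\bar a)$ is true. In (b) this holds for every interpretation of $X$.

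*The set $Z$ is $\Pi^0_{n+3}$ in (a) and (c), and $\Pi^0_2$ in (b).* The first claim is immediate. In (b), write $\rho(e,0)$ as $\forall x\exists y\,\delta(X,e,x,y)$ with $\delta$ bounded. By compactness of Cantor space,
$$e\in Z\iff\forall x\,\exists N\,\forall A\,\exists y\le N\ \delta(A,e,x,y).$$
The part after $\exists N$ is decidable, since it depends on a computably bounded initial segment of $A$.

Lemma 4 now gives $e\in Z$ and an infinite $<_e$-descending sequence $(a_i)$ with $a_0=0$. The sequence is computable in (b), and low over $0^{(n)}$ in (a) and (c). All the theories $B_{e,a_i}$ are good, and each proves reflection for the next. In (a), take $\varphi_i=\rho(\bar e,\bar a_i)$. ∎
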